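\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Bannai--Ito relations by inclusion--exclusion]{The Dunkl Laplacian on $S^2$ and the Bannai--Ito relations by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Genest, Vinet and Zhedanov that the $\mathbb{Z}_2^3$ Dunkl Laplacian on the $2$-sphere is quadratic in the total Casimir operator of three $sl_{-1}(2)$-modules and has symmetries obeying the centrally extended Bannai--Ito relations. By inclusion--exclusion, the eight Casimir operators attached to the subsets of $\{1,2,3\}$ satisfy a linear relation whose coefficients are products of reflections. A map that replaces each such product by the corresponding Casimir operator turns this one relation into the three Bannai--Ito relations and the value of the Bannai--Ito Casimir. No product of two symmetries is expanded. The spectrum, the irreducible modules, their basis functions and the overlap coefficients are then deduced.
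\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to give a short proof of the main result of Genest, Vinet and Zhedanov \cite{GVZ}. That result has two parts. The first \cite[Proposition 1]{GVZ} writes the $\mathbb{Z}_2^3$ Dunkl Laplacian on $S^2$ in terms of the total Casimir operator of a threefold tensor product of $sl_{-1}(2)$-modules. It will be obtained from a single anticommutator. The second \cite[Proposition 3]{GVZ} states that the two intermediate Casimir operators and a third operator commute with this Laplacian and realize a central extension of the Bannai--Ito algebra. These quadratic relations will be read off, term by term, from a linear one. The two parts are Propositions \ref{P-Lap} and \ref{P-BI} below, and their proofs use no outside result.

The objects involved and the earlier proofs are recalled first.

\subsection{Dunkl operators and the spherical Laplacian}
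For $i=1,2,3$, let $\mu_i>-1/2$ and let $R_i$ be the reflection $x_i\mapsto -x_i$. The Dunkl operators \cite{Dunkl} and the Dunkl Laplacian
\begin{align*}
\mathcal{D}_i=\partial_{x_i}+\frac{\mu_i}{x_i}(1-R_i),\qquad \Delta=\mathcal{D}_1^2+\mathcal{D}_2^2+\mathcal{D}_3^2,
\end{align*}
act on the smooth functions on $\mathbb{R}^3\setminus\{0\}$. Operators with different indices commute, $R_i$ anticommutes with $x_i$ and $\mathcal{D}_i$, and
\begin{align}
\label{OneVar}
\{\mathcal{D}_i,x_i\}=2x_i\partial_{x_i}+2\mu_i+1,\qquad [\mathcal{D}_i,x_i]=1+2\mu_iR_i,
\end{align}
where $\{a,b\}=ab+ba$. The spherical Laplacian $\Delta_{S^2}$ is the angular part of $\Delta$. Thus if a function $f$ on $S^2$ is extended so as to be homogeneous of degree zero, then $\Delta_{S^2}f=|x|^2\Delta f$. Throughout, $\gamma=\mu_1+\mu_2+\mu_3$.

\subsection{The algebra $sl_{-1}(2)$ and its Casimir operators}
The algebra $sl_{-1}(2)$ of \cite{TVZ-Hopf} is generated by $A_0$, $A_\pm$ and an involution $P$, with $[A_0,A_\pm]=\pm A_\pm$, $\{A_+,A_-\}=2A_0$ and $\{A_\pm,P\}=0$. Its Casimir element is
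\begin{align}
\label{Casimir}
C=(A_+A_--A_0+1/2)P=\tfrac12\big([A_+,A_-]+1\big)P,
\end{align}
and its coproduct sends $A_\pm$ to $A_\pm\otimes P+1\otimes A_\pm$ and $P$ to $P\otimes P$. Each variable carries a realization $A_\pm=(x_i\mp\mathcal{D}_i)/\sqrt2$, $P=R_i$. Coupling the realizations $1,2$ or $2,3$ by the coproduct turns $C$ into the \emph{intermediate} Casimir operators $C^{(12)}$, $C^{(23)}$. Coupling all three gives the \emph{total} Casimir operator $\widetilde{C}$ and the involution $\widetilde{P}=R_1R_2R_3$.

\subsection{Bannai--Ito relations and polynomials}
The Bannai--Ito algebra \cite{TVZ} has generators $K_1,K_2,K_3$ and relations $\{K_i,K_j\}=K_k+\alpha_k$ for $\{i,j,k\}=\{1,2,3\}$. The $\alpha_k$ are constants, or central elements in a central extension. The monic Bannai--Ito polynomials with parameters $\rho_1,\rho_2,r_1,r_2$ are defined \cite{TVZ} by $B_{-1}=0$, $B_0=1$ and
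\begin{align}
\label{Recurrence}
yB_n(y)=B_{n+1}(y)+(\rho_1-\mathsf{A}_n-\mathsf{C}_n)B_n(y)+\mathsf{A}_{n-1}\mathsf{C}_nB_{n-1}(y).
\end{align}
Here $\mathsf{C}_0=0$ and, with $g=\rho_1+\rho_2-r_1-r_2$,
\begin{align*}
4(n+g+1)\,\mathsf{A}_n&=
\begin{cases}
(n+2\rho_1-2r_1+1)(n+2\rho_1-2r_2+1), & n\text{ even},\\
(n+2g+1)(n+2\rho_1+2\rho_2+1), & n\text{ odd},
\end{cases}
\\
-4(n+g)\,\mathsf{C}_n&=
\begin{cases}
n(n-2r_1-2r_2), & n\text{ even},\\
(n+2\rho_2-2r_2)(n+2\rho_2-2r_1), & n\text{ odd}.
\end{cases}
\end{align*}
They were identified with the Racah coefficients of $sl_{-1}(2)$ in \cite{GVZ-Racah}.

\subsection{Earlier proofs}
In \cite{GVZ} both parts of the result are established by explicit calculation. The first part can also be seen as an instance of the quadratic relation between the sCasimir of $\mathfrak{osp}(1|2)$ and the Casimir of its even subalgebra (see \cite{GLV,Oste}). The argument below bypasses that relation. It adapts the factorization of the spherical Laplacian familiar in Clifford analysis \cite{DSS}, and no novelty is claimed for it.

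The main simplification concerns the second part. De Bie, Genest and Vinet \cite{DGV1,DGV2} obtain the relations by multiplying out the symmetries with the help of the commutation relations of the Dunkl angular momenta. Cramp\'e, Vinet and Zaimi \cite{CVZ} calculate one relation and derive the other two from it with the $R$-matrix. Two works are closer to the present one. Genest, Lapointe and Vinet \cite{GLV} found the formula $\Gamma_I=\Phi(R_I)$ used in Lemma \ref{L-Phi}, but prove the quadratic relations by expanding both sides into terms of degree up to four in $A_\pm$. Oste \cite{Oste}, in a Clifford algebra setting, recognized the analogous map as an extremal projector and noted that it is linear over the symmetries. The idea of using this linearity to study their relations is his. The linear relation of Lemma \ref{L-IE} is also known \cite{GVZ,GLV}.

The observation made here is that this linear relation already contains the Bannai--Ito relations. One multiplies it by two reflections and applies $\Phi$, and nothing remains to be calculated.

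\subsection{Outline}
The paper is arranged as follows.
\begin{itemize}
\item Section 2: Casimir operators indexed by subsets, Expression of $\Delta_{S^2}$
\item Section 3: The linear relation, The map $\Phi$, Bannai--Ito relations
\item Section 4: Consequences for the spectrum, the modules, the basis functions and their overlaps
\end{itemize}

\section{Casimir operators and $\Delta_{S^2}$}
In this section, all the Casimir operators are given by one formula and the first part of the result is proved.

\subsection{Casimir operators indexed by subsets}
As in the scalar model of \cite{DGV2}, the reflections coming from the coproduct are absorbed by setting
\begin{gather*}
X_1=x_1R_2R_3,\qquad X_2=x_2R_3,\qquad X_3=x_3,
\\
D_1=\mathcal{D}_1R_2R_3,\qquad D_2=\mathcal{D}_2R_3,\qquad D_3=\mathcal{D}_3.
\end{gather*}
For $i\neq j$, each of $X_i,D_i$ anticommutes with $X_j$, $D_j$ and $R_i$, and commutes with $R_j$. For $I\subseteq\{1,2,3\}$ put
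\begin{align*}
X_I=\sum_{i\in I}X_i,\quad D_I=\sum_{i\in I}D_i,\quad R_I=\prod_{i\in I}R_i,\quad
\Gamma_I=\tfrac12\big([D_I,X_I]-1\big)R_I,
\end{align*}
and write $X=X_{123}$, $D=D_{123}$. The cross terms cancel in squares and anticommutators, so that
\begin{align}
\label{Basic}
X^2=|x|^2,\qquad D^2=\Delta,\qquad \{D_I,X_I\}=\sum_{i\in I}(2x_i\partial_{x_i}+2\mu_i+1).
\end{align}

When the realizations in $I=\{2,3\}$ or $I=\{1,2,3\}$ are coupled, $A_\pm$ becomes $(X_I\mp D_I)/\sqrt2$ and $P$ becomes $R_I$. For $I=\{1,2\}$ there is an extra factor $R_3$ in $A_\pm$, which drops out of \eqref{Casimir}. In each case $[A_+,A_-]=[X_I,D_I]$ and $C$ becomes $-\Gamma_I$. Hence $\widetilde{C}=-\Gamma_{123}$, and we set
\begin{align*}
K_1=\Gamma_{23}=-C^{(23)},\qquad K_2=\Gamma_{13},\qquad K_3=\Gamma_{12}=-C^{(12)}.
\end{align*}
Writing out $[D_I,X_I]=\sum_{i,j\in I}[D_i,X_j]$ with \eqref{OneVar} gives
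\begin{align}
\label{Explicit}
\Gamma_IR_I=-\tfrac12+\sum_{i\in I}\big(\tfrac12+\mu_iR_i\big)+\sum_{\substack{i,j\in I\\ i<j}}(x_i\mathcal{D}_j-x_j\mathcal{D}_i)R_{i+1}\cdots R_j.
\end{align}
In particular $\Gamma_\emptyset=-1/2$, $\Gamma_i=\mu_i$ and, for $i<j$,
\begin{align*}
\Gamma_{ij}=(x_i\mathcal{D}_j-x_j\mathcal{D}_i)R_i\cdots R_{j-1}+\mu_iR_j+\mu_jR_i+\tfrac12R_iR_j,
\end{align*}
so $K_1,K_2,K_3$ are the three operators of \cite{GVZ}. By \eqref{Explicit}, every $\Gamma_I$ preserves the degree of homogeneity and commutes with multiplication by radial functions. It therefore acts on functions on $S^2$.

\begin{lemma}
\label{L-Comm}
The operator $\Gamma_I$ commutes with $X_I$, $D_I$, $\widetilde{P}$, and with $X_j$, $D_j$ for $j\notin I$. In particular it commutes with $X$ and $D$.
\end{lemma}
\begin{proof}
Since $X_I$ raises and $D_I$ lowers by one the degree in the variables indexed by $I$, \eqref{Basic} gives
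\begin{align*}
\{[D_I,X_I],X_I\}&=[\{D_I,X_I\},X_I]=2X_I,
\\
\{[D_I,X_I],D_I\}&=[D_I,\{D_I,X_I\}]=2D_I.
\end{align*}
Thus $[D_I,X_I]-1$ anticommutes with $X_I$ and $D_I$, as does $R_I$, and their product commutes with both. The other operators listed anticommute with $X_I$ and $D_I$ and commute with $R_I$.
\end{proof}

\subsection{The Laplacian in terms of the total Casimir operator}
\begin{proposition}
\label{P-Lap}
With $\Omega=\widetilde{C}\widetilde{P}$ and $\gamma=\mu_1+\mu_2+\mu_3$, one has
\begin{align}
\label{Main-1}
-\Delta_{S^2}=\Omega^2+\Omega-\gamma(\gamma+1).
\end{align}
\end{proposition}
\begin{proof}
By \eqref{Basic}, $\{D,X\}$ equals $2\gamma+3$ in degree $0$ and $2\gamma+1$ in degree $-1$. On functions of degree $0$ one therefore has $\Omega=\frac12([X,D]+1)=XD-\gamma-1$ and
\[
\Delta_{S^2}=X(XD)D=X(2\gamma+1-DX)D=XD\,(2\gamma+1-XD).
\]
The last expression is $(\Omega+\gamma+1)(\gamma-\Omega)$.
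\end{proof}

\section{Symmetries of $\Delta_{S^2}$ and the Bannai--Ito relations}
In this section, a linear relation between the eight operators $\Gamma_I$ is converted into the second part of the result.

\subsection{The linear relation and the map $\Phi$}
All sums over $I$ run over the subsets of $\{1,2,3\}$.

\begin{lemma}
\label{L-IE}
One has $\sum_I(-1)^{|I|}\,\Gamma_IR_I=0$.
\end{lemma}
\begin{proof}
Each term on the right of \eqref{Explicit} involves at most two of the three indices. Adding an unused index to $I$, or removing it, keeps that term and reverses $(-1)^{|I|}$.
\end{proof}

For any operator $Z$, let
\begin{align*}
\Phi(Z)=\tfrac14\{D,[X,Z]\}-\tfrac12Z.
\end{align*}

\begin{lemma}
\label{L-Phi}
For all subsets $I,J$ one has $\Phi(\Gamma_IR_J)=\Gamma_I\Gamma_J$.
\end{lemma}
\begin{proof}
Since $\Gamma_I$ commutes with $X$ and $D$, one has $\Phi(\Gamma_IR_J)=\Gamma_I\Phi(R_J)$. Now $[X,R_J]=2X_JR_J$, and this anticommutes with $D_j$ for $j\notin J$. Hence
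\[
\Phi(R_J)=\tfrac12\{D_J,X_JR_J\}-\tfrac12R_J=\tfrac12[D_J,X_J]R_J-\tfrac12R_J=\Gamma_J.\qedhere
\]
\end{proof}

\subsection{The symmetry algebra}
\begin{proposition}
\label{P-BI}
The operators $K_1,K_2,K_3$ and $\widetilde{C}$ commute with $\Delta_{S^2}$, and $\widetilde{C}$ commutes with each $K_i$. For $\{i,j,k\}=\{1,2,3\}$ one has
\begin{align}
\label{Main-2}
\{K_i,K_j\}=K_k-2\mu_k\widetilde{C}+2\mu_i\mu_j.
\end{align}
Moreover,
\begin{align}
\label{Main-3}
K_1^2+K_2^2+K_3^2=\widetilde{C}^2+\mu_1^2+\mu_2^2+\mu_3^2-1/4.
\end{align}
\end{proposition}
\begin{proof}
Both $\Delta_{S^2}$ and $\widetilde{C}$ are polynomials in $X$, $D$ and $\widetilde{P}$, so the first sentence follows from Lemma \ref{L-Comm}.

One has $R_IR_J=R_{I\ominus J}$, where $\ominus$ is the symmetric difference. Multiply the relation of Lemma \ref{L-IE} on the right by $R_J$ and apply $\Phi$. By Lemma \ref{L-Phi},
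\begin{align}
\label{Master}
\sum_I(-1)^{|I|}\,\Gamma_I\,\Gamma_{I\ominus J}=0\qquad\text{for every } J\subseteq\{1,2,3\}.
\end{align}
For $J=\emptyset$ this is \eqref{Main-3}. For $J=\{i,j\}$ it reads
\begin{align*}
\{\Gamma_{jk},\Gamma_{ik}\}+\{\Gamma_\emptyset,\Gamma_{ij}\}-\{\Gamma_k,\Gamma_{123}\}-\{\Gamma_i,\Gamma_j\}=0,
\end{align*}
which is \eqref{Main-2} since $\Gamma_\emptyset=-1/2$, $\Gamma_i=\mu_i$ and $\Gamma_{123}=-\widetilde{C}$.
\end{proof}

This completes the proof of the main result.

\begin{remark}
The same argument gives the main theorem of \cite{GLV}. There $X$ and $D$ are the odd generators of $\mathfrak{osp}(1|2)$. They still split into parts $X_i$, $D_i$ that are odd under the $i$-th involution only, but different parts need not anticommute. The operators $\Gamma_I$ are defined as $\Phi(R_I)$, and they commute with $X$ and $D$ by \cite[Proposition 3.1]{GLV}. Since $2\Gamma_IR_I=\{D,X_I\}-2X_ID_I-1$, the presence of each term again depends on at most two indices belonging to $I$. So Lemma \ref{L-IE} and \eqref{Master} hold, and the cases $|J|=2$ and $|J|=3$ are the two relations of that theorem.
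\end{remark}

\section{Bannai--Ito modules on $S^2$ and their overlaps}
In this section, the remaining conclusions of \cite{GVZ} are drawn from Propositions \ref{P-Lap} and \ref{P-BI}. The tools are known: the Fischer decomposition \cite{OSS}, the Cauchy--Kovalevskaia bases of \cite{DGV1,DGV2}, and the combinations $K_1\pm K_2$ behind the ladder operators of \cite{TVZ,DGV1}. The closed forms of the normalization constants and of the Bannai--Ito weights are not needed and are not rederived.

\subsection{Eigenvalues of $\Delta_{S^2}$}
Let $[n]_\nu=n+\nu(1-(-1)^n)$, which is positive for $n\geq1$ and $\nu>-1/2$. Say that $f$ has \emph{weight $\nu$ for $I$} if $D_If=0$ and $\{D_I,X_I\}f=(2\nu+1)f$. In that case
\begin{align}
\label{Weight}
\Gamma_IR_If=\nu f,\qquad D_IX_I^nf=[n]_\nu X_I^{n-1}f,
\end{align}
the second formula following by induction from $[n]_\nu+[n+1]_\nu=2n+2\nu+1$.

Let $\mathcal{P}_N$ be the space of homogeneous polynomials of degree $N$ and let $\mathcal{M}_N=\mathcal{P}_N\cap\ker D$, with $\mathcal{M}_{-1}=0$. The elements of $\mathcal{M}_N$ have weight $N+\gamma+1>-1/2$ for $\{1,2,3\}$. Hence on $\mathcal{M}_N$
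\begin{align}
\label{Mu}
\Omega=-(N+\gamma+1),\qquad \widetilde{C}=-\mu,\qquad\text{where}\quad \mu=(-1)^N(N+\gamma+1).
\end{align}

\begin{proposition}
One has $\dim\mathcal{M}_N=N+1$. The polynomial functions on $S^2$ are spanned by the $(2N+1)$-dimensional spaces $\mathcal{M}_N\oplus X\mathcal{M}_{N-1}$, $N\geq 0$, on which $\Delta_{S^2}=-N(N+2\gamma+1)$.
\end{proposition}
\begin{proof}
One has $\mathcal{P}_N=\bigoplus_jX^j\mathcal{M}_{N-j}$ by induction. Indeed, if this holds for $N-1$, then $DX$ is invertible on $\mathcal{P}_{N-1}$ by \eqref{Weight}, whence $\mathcal{P}_N=\mathcal{M}_N\oplus X\mathcal{P}_{N-1}$. The dimensions follow, and so does the spanning property because $X^2=1$ on $S^2$. As $\Omega$ anticommutes with $X$, it equals $N+\gamma$ on $X\mathcal{M}_{N-1}$. Inserting this value or \eqref{Mu} in \eqref{Main-1} gives the eigenvalue.
\end{proof}

\subsection{Basis functions}
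Let $[n]_\nu!=[1]_\nu\cdots[n]_\nu$. For anticommuting $\xi,\eta$ put
\begin{align*}
Q_n^{a,b}(\xi,\eta)=\sum_{j=0}^n\frac{(-1)^{j(j+1)/2}}{[j]_b!\,[n-j]_a!}\,\eta^j\xi^{n-j}.
\end{align*}
For $e\in\{0,1\}$ one has $[2i+e]_b!=2^{2i+e}\,i!\,(b+1/2)_{i+e}$. Separating the even and odd values of $j$ and comparing with the expansion
$P_m^{(\alpha,\beta)}(z)=\sum_i\binom{m+\alpha}{m-i}\binom{m+\beta}{i}\big(\frac{z-1}{2}\big)^i\big(\frac{z+1}{2}\big)^{m-i}$
of the Jacobi polynomials \cite[\S4.3]{Szego} gives
\begin{multline}
\label{Jacobi}
Q_n^{a,b}(\xi,\eta)=\sum_{\substack{2m+d+e=n\\ d,e\in\{0,1\}}}\frac{(-\eta)^e\xi^d\,(\xi^2+\eta^2)^m}{2^n(a+1/2)_{m+d}\,(b+1/2)_{m+e}}
\\
\times P_m^{(b+e-1/2,\,a+d-1/2)}\Big(\frac{\xi^2-\eta^2}{\xi^2+\eta^2}\Big).
\end{multline}
With $\nu_k=k+\mu_1+\mu_2+1/2$, define for $k=0,\ldots,N$
\begin{align}
\label{Basis}
f_k=Q_k^{\mu_1,\mu_2}(X_1,X_2)\,1,\qquad \psi_k=Q_{N-k}^{\nu_k,\mu_3}(X_{12},X_3)\,f_k.
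\end{align}
In the spherical coordinates $(\theta,\phi)$ with polar axis $x_3$, \eqref{Jacobi} expresses $\psi_k$ through Jacobi polynomials in $\cos2\phi$ and $-\cos2\theta$. Let $h=\prod_i|x_i|^{2\mu_i}$ and let $\langle\cdot,\cdot\rangle$ be the scalar product on $S^2$ with weight $h$.

\begin{proposition}
The operators $K_i$ are symmetric on $\mathcal{M}_N$. The $\psi_k$ form an orthogonal basis of $\mathcal{M}_N$, and $K_3\psi_k=\omega_k\psi_k$ with $\omega_k=(-1)^k\nu_k$.
\end{proposition}
\begin{proof}
Let $u,v$ be polynomials times $e^{-|x|^2}$. If they have the same parity in $x_i$, then $(v\mathcal{D}_iu+u\mathcal{D}_iv)h$ is odd. If they have opposite parities, it equals $\partial_{x_i}(uvh)$, and $uvh$ is continuous across $x_i=0$. So $\mathcal{D}_i$ is skew for $h\,dx$ on $\mathbb{R}^3$, and $\Gamma_I$ is symmetric. Factoring out the radial integral gives the symmetry on $S^2$.

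Let $f$ have weights $a$ and $b$ for two disjoint sets $I$ and $J$. By \eqref{Weight},
\begin{align*}
(D_I+D_J)X_J^jX_I^{n-j}f=(-1)^j[n-j]_aX_J^jX_I^{n-j-1}f+[j]_bX_J^{j-1}X_I^{n-j}f,
\end{align*}
so $(D_I+D_J)Q_n^{a,b}(X_I,X_J)f$ telescopes to zero. The constant $1$ has weight $\mu_i$ for $\{i\}$. Hence $f_k$ has weight $\nu_k$ for $\{1,2\}$ and weight $\mu_3$ for $\{3\}$, and then $\psi_k\in\mathcal{M}_N$. By \eqref{Weight}, $K_3f_k=\omega_kf_k$, and Lemma \ref{L-Comm} transfers this to $\psi_k$. Only the terms $j=0$ survive on the $x_1$-axis, so $\psi_k(1,0,0)>0$. The $\omega_k$ are distinct because $\nu_0>-1/2$, so the $N+1$ nonzero vectors $\psi_k$ are orthogonal.
\end{proof}

Let $\mathcal{Y}_k=\pm\psi_k/\|\psi_k\|$ and $\mathcal{Y}_{-1}=\mathcal{Y}_{N+1}=0$. These functions solve the eigenvalue equations for $\Omega$, $\widetilde{P}$ and $K_3$ that define the basis functions of \cite{GVZ}.

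\subsection{Action of the generators}
With $\mu$ as in \eqref{Mu}, take in \eqref{Recurrence}
\begin{align}
\label{Parameters}
\rho_1=\frac{\mu_2+\mu_3}{2},\quad \rho_2=\frac{\mu_1+\mu}{2},\quad r_1=\frac{\mu_3-\mu_2}{2},\quad r_2=\frac{\mu-\mu_1}{2}.
\end{align}
In terms of $t_j=j+\mu_1+\mu_2$, $a_j=\mu_2+(-1)^j\mu_1$ and $b_j=\mu_3+(-1)^j\mu$, the coefficients become
\begin{align}
\label{AC}
\mathsf{A}_{j-1}=\frac{(t_j+a_j)(t_j+b_j)}{4t_j},\qquad \mathsf{C}_j=-\frac{(t_j-a_j)(t_j-b_j)}{4t_j}.
\end{align}
Note that $b_j$ is $t_{N+1}+2\mu_3$ or $-t_{N+1}$. For $1\leq j\leq N$ the conditions $\mu_i>-1/2$ thus give $|a_j|<t_j<|b_j|$, so that $u_j=\mathsf{A}_{j-1}\mathsf{C}_j$ is positive.

\begin{proposition}
\label{P-Action}
The space $\mathcal{M}_N$ is an irreducible module for the Bannai--Ito algebra with $\alpha_k=2(\mu_k\mu+\mu_i\mu_j)$. For a suitable choice of the signs of the $\mathcal{Y}_k$,
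\begin{align*}
K_1\mathcal{Y}_k&=U_{k+1}\mathcal{Y}_{k+1}+V_k\mathcal{Y}_k+U_k\mathcal{Y}_{k-1},
\\
K_2\mathcal{Y}_k&=(-1)^{k+1}U_{k+1}\mathcal{Y}_{k+1}+(2\omega_kV_k-\alpha_2)\mathcal{Y}_k+(-1)^kU_k\mathcal{Y}_{k-1},
\end{align*}
where $U_k=2\sqrt{u_k}$ and $V_k=2(\rho_1-\mathsf{A}_k-\mathsf{C}_k)+1/2$.
\end{proposition}
\begin{proof}
Fix $\varepsilon=\pm1$ and let $j$ run over the integers with $(-1)^j=\varepsilon$, so that $a=a_j$ and $b=b_j$ are fixed. For $F=K_1+\varepsilon K_2$ and $G=\varepsilon K_3-1/2$, the relations \eqref{Main-2}, \eqref{Main-3} and \eqref{Mu} give
\begin{align*}
\{F,G\}=2ab,\qquad F^2+G^2=a^2+b^2.
\end{align*}
One has $G\mathcal{Y}_j=t_j\mathcal{Y}_j$ and $G\mathcal{Y}_{j-1}=-t_j\mathcal{Y}_{j-1}$. Since $t_0>-1$, no other pair of distinct basis vectors has opposite eigenvalues. By the first relation, the only off-diagonal entries of $F$ are therefore $F_{j-1,j}=F_{j,j-1}$, and the diagonal ones are $F_{j,j}=ab/t_j$ and $F_{j-1,j-1}=-ab/t_j$. For $j=0$ this says $F_{0,0}=b_0$, which persists at $t_0=0$ because the basis \eqref{Basis} is continuous in the $\mu_i$. The second relation now gives, for $1\leq j\leq N$,
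\begin{align*}
F_{j-1,j}^2=a^2+b^2-t_j^2-\frac{a^2b^2}{t_j^2}=\frac{(t_j^2-a^2)(b^2-t_j^2)}{t_j^2}=16u_j.
\end{align*}
The operator $K_1$ is the average of the two operators $F$. Its off-diagonal entries are thus $\pm2\sqrt{u_k}$, and are made positive by choosing the signs of $\mathcal{Y}_1,\ldots,\mathcal{Y}_N$ in turn. Its diagonal entries are $\frac12(a_kb_k/t_k-a_{k+1}b_{k+1}/t_{k+1})$, which is $V_k$ by \eqref{AC}. The action of $K_2=\{K_3,K_1\}-\alpha_2$ follows. A nonzero submodule contains some $\mathcal{Y}_k$ because $K_3$ has simple spectrum, and then contains all of them because $U_1\cdots U_N\neq0$.
\end{proof}

\subsection{Overlap coefficients}
The construction \eqref{Basis} applies equally with the indices $(1,2,3)$ replaced by $(2,3,1)$. It yields an orthonormal basis $\mathcal{Z}_0,\ldots,\mathcal{Z}_N$ of $\mathcal{M}_N$, given by Jacobi polynomials in the spherical coordinates with polar axis $x_1$, such that
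\begin{align*}
K_1\mathcal{Z}_s=(2y_s+1/2)\mathcal{Z}_s,\qquad 2y_s+1/2=(-1)^s(s+\mu_2+\mu_3+1/2).
\end{align*}
Pairing the first formula of Proposition \ref{P-Action} with $\mathcal{Z}_s$ shows that the numbers $\sqrt{u_1\cdots u_k}\,\langle\mathcal{Z}_s,\mathcal{Y}_k\rangle$ obey \eqref{Recurrence} at $y=y_s$ for $k<N$. Choose the sign of $\mathcal{Z}_s$ so that $\langle\mathcal{Z}_s,\mathcal{Y}_0\rangle\geq0$ and call this number $\sqrt{w_s}$. Then
\begin{align*}
\langle\mathcal{Z}_s,\mathcal{Y}_k\rangle=\sqrt{\frac{w_s}{u_1\cdots u_k}}\;B_k(y_s),
\end{align*}
with the parameters \eqref{Parameters}. Since this matrix is orthogonal,
\begin{align*}
\sum_{s=0}^Nw_sB_k(y_s)B_\ell(y_s)=u_1\cdots u_k\,\delta_{k\ell}.
\end{align*}
The equations with $\ell=0$ determine the $w_s$, which are therefore the Bannai--Ito weights of total mass one.

\section{Conclusion}
The main result of \cite{GVZ} has been reduced to the anticommutator \eqref{Basic} and to the fact that a quadratic expression cannot involve three indices at once. The three Bannai--Ito relations and the value of the Casimir operator are cases of the single identity \eqref{Master}.

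The argument does not depend on the number of variables. In $n$ variables, Lemmas \ref{L-Comm} and \ref{L-Phi} are unchanged, and Lemma \ref{L-IE} holds when $I$ runs over the unions of three disjoint blocks of indices and $|I|$ counts blocks. The identity \eqref{Master} then gives the higher rank Bannai--Ito relations, which are proved in \cite{DGV2} by a calculation followed by two inductions. It would be interesting to know whether the Askey--Wilson relations come from a linear relation in the same way.

\begin{thebibliography}{99}

\bibitem{CVZ}
N.~Cramp\'e, L.~Vinet and M.~Zaimi, \emph{Bannai--Ito algebras and the universal $R$-matrix of $\mathfrak{osp}(1|2)$}, arXiv:1909.06426.

\bibitem{DGV1}
H.~De~Bie, V.~X. Genest and L.~Vinet, \emph{A Dirac--Dunkl equation on $S^2$ and the Bannai--Ito algebra}, arXiv:1501.03108.

\bibitem{DGV2}
H.~De~Bie, V.~X. Genest and L.~Vinet, \emph{The $\mathbb{Z}_2^n$ Dirac--Dunkl operator and a higher rank Bannai--Ito algebra}, arXiv:1511.02177.

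\bibitem{DSS}
R.~Delanghe, F.~Sommen and V.~Sou\v{c}ek, \emph{Clifford algebra and spinor-valued functions}, Kluwer, 1992.

\bibitem{Dunkl}
C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{GLV}
V.~X. Genest, L.~Lapointe and L.~Vinet, \emph{$\mathfrak{osp}(1,2)$ and generalized Bannai--Ito algebras}, arXiv:1705.03761.

\bibitem{GVZ-Racah}
V.~X. Genest, L.~Vinet and A.~Zhedanov, \emph{The Bannai--Ito polynomials as Racah coefficients of the $sl_{-1}(2)$ algebra}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1545--1560.

\bibitem{GVZ}
V.~X. Genest, L.~Vinet and A.~Zhedanov, \emph{A Laplace--Dunkl equation on $S^2$ and the Bannai--Ito algebra}, Comm. Math. Phys. \textbf{336} (2015), 243--259; arXiv:1312.6604.

\bibitem{OSS}
B.~{\O}rsted, P.~Somberg and V.~Sou\v{c}ek, \emph{The Howe duality for the Dunkl version of the Dirac operator}, Adv. Appl. Clifford Algebr. \textbf{19} (2009), 403--415.

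\bibitem{Oste}
R.~Oste, \emph{Supercentralizers for deformations of the Pin osp dual pair}, arXiv:2110.15337.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{TVZ-Hopf}
S.~Tsujimoto, L.~Vinet and A.~Zhedanov, \emph{From $sl_q(2)$ to a parabosonic Hopf algebra}, SIGMA \textbf{7} (2011), 093.

\bibitem{TVZ}
S.~Tsujimoto, L.~Vinet and A.~Zhedanov, \emph{Dunkl shift operators and Bannai--Ito polynomials}, Adv. Math. \textbf{229} (2012), 2123--2158.

\end{thebibliography}

\end{document}
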